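\documentclass[11pt]{amsart}
\usepackage{latexsym, amssymb, amsmath}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\H{\mathcal H}
\def\vol{\mathrm{vol}}
\def\re{\mathrm{Re}}
\def\dv{\mathrm{div}\,}
\def\a{\,d\mathcal{H}^n}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Tangent flows of monotone Lagrangians]{Tangent flows of monotone Lagrangians:\\ a proof by the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neves proved that when the mean curvature flow of a monotone Lagrangian in $\C^n$ becomes singular before the critical time, the tangent flows are finite unions of Special Lagrangian cones, and that for $n=2$ each connected component of the rescaled flow selects a single Lagrangian angle. We derive both theorems from one application of Huisken's formula, centered at a point of the flow. The proof uses neither Allard's compactness theorem nor a Poincar\'e or isoperimetric inequality, and it gives the single angle property in every dimension.
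\end{abstract}

\maketitle

\section{Introduction}

Consider the mean curvature flow of a Lagrangian in $\C^n$ whose Liouville and Maslov classes agree, and suppose that it becomes singular at a time $T<1/2$. Neves \cite{N2} showed that the rescaled flows converge to a finite union of Special Lagrangian cones, with angles that are independent of the rescaling (Theorem A). For $n=2$ he also showed that connected components converge to a cone with only one angle (Theorem B). We give a short proof of both results. The examples in \cite[Theorem C]{N2} are not discussed here.

The original proofs work on fixed time slices and rest on results from the zero-Maslov case \cite{N1}. Theorem A comes from the decomposition result \cite[Proposition 5.1]{N1}, which is proved with Allard's compactness theorem and a study of the level sets of the angle. That result is still the tool used in later work such as \cite{N3,LLS,LW}. Theorem B needs in addition a second decomposition \cite[Lemma 7.2]{N1}, an isoperimetric inequality, a diameter bound which makes the components exact, and a Poincar\'e type lemma \cite[Proposition A.1]{N1}.

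We replace all of these by a single estimate, Proposition \ref{key}. It says that every limiting value of a certain torus-valued solution of the heat equation is taken on a set of definite Gaussian area. There can then be only finitely many such values, which leads to Theorem A, and a connected set can stay close to only one of them, which leads to Theorem B. The Federer--Fleming theorem is used afterwards, to recognize the limits as integral currents.

Several ingredients are not new. The function $u$ of Section \ref{prelim} appears in \cite{N2,GSSZ}. The integral bound for $H$ is from \cite{N2} and has predecessors in \cite{W,CL}. The use of the form $\lambda+2(s-r)d\theta$ at a generic time $r$, its circle-valued primitives, and the arguments for independence of time and of the rescaling are all due to Neves \cite{N1,N2}. The mean value inequality is standard \cite{E}; see \cite{LS} for its use on the Lagrangian angle. The closest result to Proposition \ref{key} that we know is due to Chang, Qiu, and Zhang \cite[Theorems 3.28 and 4.17]{CQZ}. For closed, rational, zero-Maslov flows in any dimension they show that the primitive of $\lambda$ is uniformly close to one of finitely many values on each component, and they deduce the single angle property. Their method is a Legendrian lift and a monotonicity formula localized in the Reeb direction. The point of the present note is that the ordinary heat kernel gives such an estimate in a few lines, and that the estimate also yields the finiteness in Theorem A.

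Section \ref{prelim} fixes notation and proves the integral bound for $H$. The theorems are stated in Section \ref{statement} and proved in Sections \ref{A} and \ref{B}. Section \ref{noncompact} supplies the cutoff arguments needed when the initial condition is not compact.

\section{Preliminaries}\label{prelim}

Let $J$ be the complex structure of $\C^n$, let $\Omega=dz_1\wedge\dots\wedge dz_n$, and let $\lambda=\langle Jx,\cdot\rangle$ be the Liouville form. Write $B_R$ for the open ball of radius $R$ about the origin and $\T=\R/2\pi\Z$. On an oriented Lagrangian the angle $\theta$, with values in $\T$, is defined by $\Omega=e^{i\theta}\vol$. Functions with values in $\T$ are differentiated through their local lifts. We have $H=J\nabla\theta$, and $\lambda$ is dual to $J(x^\perp)$, where $x^\perp$ is the normal part of the position vector. Therefore
\begin{equation}\label{norm}
|\lambda+a\,d\theta|=|x^\perp-aH|\qquad\text{for all }a\in\R.
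\end{equation}
The Lagrangian is \emph{normalized monotone} if $\lambda-d\theta$ is exact on it.

The form $\re(e^{-i\bar\theta}\Omega)$ has comass one \cite{HL}. A \emph{Special Lagrangian cone} with angle $\bar\theta$ is a locally integral $n$-current $Z$ without boundary which is calibrated by this form and invariant under dilations. Its mass measure is denoted by $\|Z\|$.

Throughout, $(L_t)_{0\le t<T}$ is a smooth mean curvature flow of oriented Lagrangians without boundary, properly immersed over compact time intervals. Integrals and connected components are taken in the underlying manifold. As in \cite{N2}, we assume that $L_0$ is normalized monotone, that $\H^n(L_0\cap B_R)\le C_0R^n$ for large $R$, and that
$$c\equiv1-2T>0.$$
A translation changes $\lambda$ by an exact form, so we may place the singular point at the origin. We write $\Box=\partial_t-\Delta$ and recall that $\Box\theta=0$ (see \cite{TY}).

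For $t<\tau$ put
$$\Phi_{y,\tau}(x,t)=\frac{e^{-|x-y|^2/4(\tau-t)}}{(4\pi(\tau-t))^{n/2}},\qquad
V_{y,\tau}=H+\frac{(x-y)^\perp}{2(\tau-t)},\qquad\Phi=\Phi_{0,0}.$$
Huisken's formula \cite{Hu,E} states that, for compactly supported $f$,
\begin{equation}\label{huisken}
\frac d{dt}\int_{L_t}f\,\Phi_{y,\tau}\a=\int_{L_t}\bigl(\Box f-|V_{y,\tau}|^2f\bigr)\Phi_{y,\tau}\a.
\end{equation}
In Section \ref{noncompact} we check that it holds for the bounded functions to which we apply it. If $y\in L_\tau$ and $f\ge0$, integrating up to time $\tau$ gives the \emph{mean value inequality}
\begin{equation}\label{mean}
f(y,\tau)\le\int_{L_{t_0}}f\,\Phi_{y,\tau}\a+\int_{t_0}^\tau\int_{L_t}|\Box f|\,\Phi_{y,\tau}\a\,dt.
\end{equation}
Taking $f=1$ and the kernels $\Phi_{0,T}$ and $\Phi_{0,t+R^2}$ in \eqref{huisken}, we find constants $\Theta$ and $D$ such that, for all $T/2\le t<T$ and $R>0$,
\begin{equation}\label{area}
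\int_{L_t}\Phi_{0,T}\a\le\Theta,\qquad\H^n(L_t\cap B_R)\le DR^n.
\end{equation}

The next proposition is taken from \cite{N2}, and we include its proof.

\begin{prop}\label{energy}
There is a smooth real-valued function $u$ on the flow with
\begin{equation}\label{du}
c\,du=\lambda-(1-2t)\,d\theta,\qquad\Box u=0.
\end{equation}
It is bounded on $L_t\cap B_1$ uniformly in $t$, and
\begin{equation}\label{finite}
\int_0^T\int_{L_t}\bigl(|H|^2+|V_{0,T}|^2\bigr)\Phi_{0,T}\a\,dt<\infty.
\end{equation}
\end{prop}

\begin{proof}
On $L_t$ we have $\dv\lambda=\langle Jx,H\rangle=\lambda(H)$, so Cartan's formula gives $\partial_t\lambda=d\,\dv\lambda-2\,d\theta$. Hence $\eta_t=c^{-1}(\lambda-(1-2t)d\theta)$ satisfies $\partial_t\eta_t=d\,\dv\eta_t$. By hypothesis $\eta_0=du_0$ for some function $u_0$, and $u=u_0+\int_0^t\dv\eta_\tau\,d\tau$ solves \eqref{du}.

By \eqref{norm}, $c|\nabla u|=|cH+2(T-t)V_{0,T}|$, and thus
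\begin{equation}\label{Hbound}
|H|\le|\nabla u|+c^{-1}|V_{0,T}|.
\end{equation}
If $L_0$ is compact, the maximum principle bounds $u$. Formula \eqref{huisken} with $f=1$ and $f=u^2$ shows that $|V_{0,T}|^2\Phi_{0,T}$ and $|\nabla u|^2\Phi_{0,T}$ are integrable in space-time, and \eqref{finite} follows. Section \ref{noncompact} localizes this argument for noncompact $L_0$.
\end{proof}

\section{Statement of results}\label{statement}

Given a sequence $\sigma_j\to\infty$, the \emph{rescaled flows} are
$$L^j_s=\sigma_jL_{T+s/\sigma_j^2},\qquad-\sigma_j^2T\le s<0.$$
We regard $\theta$ and $u$ as functions on them, without changing their values.

\begin{thma}
There are distinct angles $\bar\theta_1,\dots,\bar\theta_N\in\T$ and nonzero Special Lagrangian cones $Z_1,\dots,Z_N$ with these angles such that, along a subsequence,
$$\lim_{j\to\infty}\int_{L^j_s}f(\theta)\,\phi\a=\sum_{k=1}^Nf(\bar\theta_k)\,\|Z_k\|(\phi)$$
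for all $s<0$, $f\in C(\T)$, and $\phi\in C_c(\C^n)$. The set $\{\bar\theta_1,\dots,\bar\theta_N\}$ is the same for all sequences of rescalings.
\end{thma}

\begin{thmb}
The subsequence in Theorem A can be chosen so that the following holds for almost every $r<0$ and every $R>0$. Let $\Sigma^j$ be connected components of $L^j_r\cap B_{4R}$ which meet $B_R$. Then there is a Special Lagrangian cone $\Sigma$ in $B_{4R}$, with a single angle $\bar\theta$, such that along a further subsequence
$$\lim_{j\to\infty}\int_{\Sigma^j}f(\theta)\,\phi\a=f(\bar\theta)\,\|\Sigma\|(\phi)$$
for all $f\in C(\T)$ and $\phi\in C_c(B_{4R})$. When $n=2$ the cone $\Sigma$ is nonzero.
\end{thmb}

In \cite{N2} Theorem B is stated only for $n=2$. In other dimensions we do not claim that $\Sigma\ne0$.

Mass measures are written in \cite{N2} as $m\mu$, the measure of the support weighted by the integer multiplicity. If one allows repeated angles, the multiplicities in Theorem A can be made constant in the usual way. The singular set of $Z_k$ has codimension at least two \cite{Alm}, so each component of its regular set is a calibrated cone without boundary and with constant multiplicity. Each has density at least one at the origin, so they are finite in number.

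Here is the idea of the proof. One would like to apply \eqref{mean} to a bump function of $\theta$, but the error term then involves $|H|^2$ near the pole of the kernel, where we have no control. We use instead a primitive of $\lambda+2(s-r)d\theta$. Its gradient has norm
\begin{equation}\label{magic}
|x^\perp+2(r-s)H|=|y^\perp+2(r-s)V_{y,r}|,
\end{equation}
whatever the point $y$. The left side tends to zero in $L^2$ away from the pole $(y,r)$, and the right side is controlled near the pole by Huisken's formula. Varying $r$ then recovers $\theta$.

\section{Proof of Theorem A}\label{A}

The bounds \eqref{area} are scale invariant, and so is the integral \eqref{finite}, whose tail tends to zero. Since $x^\perp=2|s|(V_{0,0}-H)$ on $L^j_s$, we obtain for every $a<0$
\begin{equation}\label{small}
\lim_{j\to\infty}\int_a^0\int_{L^j_s}\bigl(|H|^2+|x^\perp|^2\bigr)\Phi\a\,ds=0.
\end{equation}
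We pass to a subsequence for which the inner integral tends to zero for almost every $s<0$, and call these times \emph{good}.

Set $\kappa_j=c\sigma_j^2$, which we may assume is at least one, and let $k_j$ be its integer part. On $L^j_s$ equation \eqref{du} reads $\kappa_j\,du=\lambda+(2s-\kappa_j)d\theta$. So for each $r\le0$ the $\T$-valued function
$$\psi_{j,r}=\theta+\frac{\kappa_j}{\kappa_j-2r}\,u\qquad\text{satisfies}\qquad d\psi_{j,r}=\frac{\lambda+2(s-r)\,d\theta}{\kappa_j-2r}.$$
Define
$$G_{j,r}=(\psi_{j,r},\,k_j\psi_{j,r})\in\T^2,\qquad F_j=\bigl(\theta,\,u,\,k_j(\theta+u)\bigr)\in K\equiv\T\times\R\times\T.$$
All the components solve the heat equation. By \eqref{norm}, and because $\theta+u=\psi_{j,0}$,
\begin{equation}\label{grad}
|\nabla G_{j,r}|\le2|x^\perp+2(r-s)H|,\qquad|\nabla F_j|\le C(1+|s|)\bigl(|x^\perp|+|H|\bigr).
\end{equation}
The two maps are related by
$$\pi_r:K\to\T^2,\qquad\pi_r(\theta,u,\beta)=(\theta+u,\ \beta+2ru).$$
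Indeed, $u$ is uniformly bounded on $L^j_s\cap B_{\sigma_j}$, and therefore on this set
\begin{equation}\label{close}
G_{j,r}-\pi_r(F_j)=\Bigl(\frac{2ru}{\kappa_j-2r},\ 2ru\Bigl(\frac{k_j}{\kappa_j-2r}-1\Bigr)\Bigr)\longrightarrow0\quad\text{uniformly.}
\end{equation}
Suppose that two distinct points $(\theta,u,\beta)$ and $(\theta',u',\beta')$ have the same image under $\pi_r$. Then $u\ne u'$ and $2r(u-u')=\beta'-\beta$ in $\T$, which confines $r$ to an arithmetic progression. Consequently:
\begin{equation}\label{sep}
\text{on a finite subset of $K$, $\pi_r$ is injective for all $r$ outside a discrete set.}
\end{equation}

\begin{lemm}\label{limit}
After passing to a subsequence, there is a Radon measure $\mu$ on $\C^n\times K$ such that
$$\lim_{j\to\infty}\int_{L^j_s}g(x,F_j)\a=\int g(x,p)\,d\mu$$
for every $s<0$ and every continuous $g$ with $|g(x,p)|\le Ce^{-\varepsilon|x|^2}$ for some $C,\varepsilon>0$.
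\end{lemm}

\begin{proof}
On $B_{\sigma_j}$ the maps $F_j$ take values in a fixed compact set. By \eqref{area} we can thus choose $\mu$ so that the claim holds for $s=-1$, and it is enough to treat $g=\phi(x)f(p)$ with $\phi$ and $f$ smooth and compactly supported. In that case
$$\frac d{ds}\int_{L^j_s}g\a=\int_{L^j_s}\phi\,\Box f(F_j)-\langle\nabla\phi,\nabla f(F_j)\rangle+f(F_j)\bigl(\langle D\phi,H\rangle-\phi|H|^2\bigr)\a.$$
Since $|\Box f(F_j)|\le C|\nabla F_j|^2$, it follows from \eqref{grad}, \eqref{small}, and \eqref{area} that the integral of the right side over any compact interval of negative times tends to zero.
\end{proof}

The following is the main estimate.

\begin{prop}\label{key}
Let $r<0$ and $R>0$. Suppose that, along a subsequence, there are points $y_j\in L^j_r\cap B_R$ with $G_{j,r}(y_j)\to w$. Then
$$\int_{\{\pi_r(p)=w\}}\Phi(x,2r)\,d\mu\ge\frac1A,\qquad\text{where }A=2^{n/2}e^{R^2/4|r|}.$$
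\end{prop}

\begin{proof}
For $s<r$ the Cauchy--Schwarz inequality gives
$$\frac{|x|^2}{|s|}\le\frac{|x-y_j|^2}{r-s}+\frac{|y_j|^2}{|r|},$$
and hence
\begin{equation}\label{kernel}
\Phi_{y_j,r}(x,s)\le\Bigl(\frac{|s|}{r-s}\Bigr)^{n/2}e^{R^2/4|r|}\,\Phi(x,s).
\end{equation}
At $s=2r$ the factor in front of $\Phi$ equals $A$. Let $f:\T^2\to[0,1]$ be smooth with $f(w)=1$. Since $|\Box f(G_{j,r})|\le C|\nabla G_{j,r}|^2$, the mean value inequality and \eqref{grad} give
\begin{equation}\label{main}
f(G_{j,r}(y_j))\le A\int_{L^j_{2r}}f(G_{j,r})\,\Phi\a+C(f)E_j,
\end{equation}
where
$$E_j=\int_{2r}^r\int_{L^j_s}|x^\perp+2(r-s)H|^2\,\Phi_{y_j,r}\a\,ds.$$

We claim that $E_j\to0$. Fix $0<\delta<|r|$. The part of $E_j$ with $s\le r-\delta$ tends to zero by \eqref{kernel} and \eqref{small}. For the rest, note that $\int_{L^j_{2r}}\Phi_{y_j,r}\a\le A\Theta$, so that \eqref{huisken} applied to the constant function gives
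$$\sup_{2r\le s<r}\int_{L^j_s}\Phi_{y_j,r}\a\le A\Theta,\qquad\int_{2r}^r\int_{L^j_s}|V_{y_j,r}|^2\,\Phi_{y_j,r}\a\,ds\le A\Theta.$$
By \eqref{magic}, the part of $E_j$ with $s\ge r-\delta$ is then at most $(2R^2\delta+8\delta^2)A\Theta$. As $\delta$ is arbitrary, the claim follows.

Letting $j\to\infty$ in \eqref{main}, and using \eqref{close}, \eqref{area}, and Lemma \ref{limit}, we get
$$1\le A\int f(\pi_r(p))\,\Phi(x,2r)\,d\mu.$$
Now let $f$ decrease to the characteristic function of $\{w\}$.
\end{proof}

\begin{cor}\label{P}
The projection $P\subset K$ of the support of $\mu$ is finite.
\end{cor}

\begin{proof}
Let $(x_1,p_1),\dots,(x_m,p_m)$ lie in the support of $\mu$, with the $p_k$ distinct, and take $R>\max|x_k|$. By \eqref{sep} there is $r<-R^2$ for which the $\pi_r(p_k)$ are distinct. For each $k$, Lemma \ref{limit} provides points $y_j\in L^j_r$ with $(y_j,F_j(y_j))\to(x_k,p_k)$, and then $G_{j,r}(y_j)\to\pi_r(p_k)$ by \eqref{close}. Proposition \ref{key} applies to the $m$ disjoint sets $\{\pi_r(p)=\pi_r(p_k)\}$. Since $\int\Phi(x,2r)\,d\mu\le\Theta$, we conclude that $m\le2^{n/2}e^{1/4}\Theta$.
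\end{proof}

Once the angles are known to be finite in number, the limit is easy to identify.

\begin{lemm}\label{cones}
Let $U$ be $\C^n$ or a ball about the origin, and let $M^j$ be oriented Lagrangians without boundary, properly immersed in $U$, with $\int_{M^j\cap W}(|H|^2+|x^\perp|^2)\a\to0$ for each compact $W\subset U$. Suppose that there are distinct $\bar\theta_1,\dots,\bar\theta_N\in\T$ and Radon measures $\mu_k$ on $U$ with
\begin{equation}\label{split}
\lim_{j\to\infty}\int_{M^j}f(\theta)\,\phi\a=\sum_{k=1}^Nf(\bar\theta_k)\,\mu_k(\phi)
\end{equation}
for all $f\in C(\T)$ and $\phi\in C_c(U)$. Then $\mu_k=\|Z_k\|$ for a Special Lagrangian cone $Z_k$ in $U$ with angle $\bar\theta_k$.
\end{lemm}

\begin{proof}
The graph of $e^{i\theta}$ over $M^j$ is an integral cycle in $U\times\C$ with area element $\sqrt{1+|H|^2}\a$. The Federer--Fleming theorem \cite[Theorem 27.3]{S1} says that integral cycles with locally bounded mass subconverge to an integral cycle. By \eqref{split}, the limit of the graphs is supported in the disjoint slices $U\times\{e^{i\bar\theta_k}\}$. Its part in the $k$-th slice is therefore an integral cycle $Z_k$ in $U$. If $f:\T\to[0,1]$ is smooth, equal to one near $\bar\theta_k$ and to zero near the other angles, then along the subsequence
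$$Z_k(\eta)=\lim_{j\to\infty}\int_{M^j}f(\theta)\,\eta$$
for every compactly supported $n$-form $\eta$. With \eqref{split} this gives
$$\|Z_k\|\le\mu_k\qquad\text{and}\qquad Z_k\bigl(\phi\,\re(e^{-i\bar\theta_k}\Omega)\bigr)=\mu_k(\phi).$$
So $\|Z_k\|=\mu_k$ and $Z_k$ is calibrated. Finally, $x\lrcorner\,d\eta$ and $x^\perp\lrcorner\,d\eta$ have the same restriction to $M^j$, so $Z_k(x\lrcorner\,d\eta)=0$. Since $\partial Z_k=0$, Cartan's formula gives $Z_k(\mathcal L_x\eta)=0$, which means that $Z_k$ is invariant under dilations.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\bar\theta_1,\dots,\bar\theta_N$ be the distinct first coordinates of the points of $P$. Let $\mu_k\ne0$ be the projection to $\C^n$ of the part of $\mu$ on which this coordinate is $\bar\theta_k$. By Lemma \ref{limit}, identity \eqref{split} holds with $M^j=L^j_s$ for every $s<0$. Lemma \ref{cones}, applied at one good time, shows that $\mu_k=\|Z_k\|$.

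For $f\in C^2(\T)$ we have $|\Box f(\theta)|\le C|H|^2$. By \eqref{huisken} and \eqref{finite}, the derivative of $\int_{L_t}f(\theta)\Phi_{0,T}\a$ is integrable on $[0,T)$. This quantity thus has a limit as $t\to T$, and by scale invariance and Lemma \ref{limit},
$$\lim_{t\to T}\int_{L_t}f(\theta)\,\Phi_{0,T}\a=\sum_{k=1}^Nf(\bar\theta_k)\int\Phi(x,-1)\,d\mu_k.$$
The left side does not involve the rescalings, and the weights on the right are positive. Hence the set of angles does not depend on the rescalings. It is not empty, because at a singular point the left side is at least one for $f=1$, by \eqref{mean} at points of the flow tending to $(0,T)$.
\end{proof}

\section{Proof of Theorem B}\label{B}

We keep the subsequence of Section \ref{A}. By Corollary \ref{P} and \eqref{sep}, almost every $r<0$ is a good time at which $\pi_r$ is injective on $P$. Fix such an $r$, and let $R$ and $\Sigma^j$ be as in the statement.

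If $w\notin\pi_r(P)$, the set $\{\pi_r(p)=w\}$ has $\mu$-measure zero. So Proposition \ref{key} and the compactness of $\T^2$ imply that
$$\lim_{j\to\infty}\ \sup_{L^j_r\cap B_{4R}}\mathrm{dist}\bigl(G_{j,r},\,\pi_r(P)\bigr)=0.$$
The set $\pi_r(P)$ is finite and $G_{j,r}(\Sigma^j)$ is connected. Hence there is $\bar p\in P$ such that, along a subsequence, $G_{j,r}\to\pi_r(\bar p)$ uniformly on $\Sigma^j$. By \eqref{close} the same is true of $\pi_r(F_j)$.

Along a further subsequence, the images of the area measures of $\Sigma^j$ under $(x,F_j)$ converge to a measure $\mu'$ on $B_{4R}\times K$. It is concentrated on $\{\pi_r(p)=\pi_r(\bar p)\}$. It is also concentrated on $\{p\in P\}$, because $\mu'\le\mu$. As $\pi_r$ is injective on $P$, it is concentrated on $\{p=\bar p\}$. Thus \eqref{split} holds for $M^j=\Sigma^j$ with just one angle $\bar\theta$, the first coordinate of $\bar p$. Since $r$ is good, Lemma \ref{cones} with $U=B_{4R}$ gives the cone $\Sigma$.

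Suppose now that $n=2$. The monotonicity formula for surfaces \cite[\S1]{S2} gives a universal constant $C$ such that any surface $M$ through $y$, properly immersed in $B_R(y)$ without boundary, satisfies
$$1\le C\Bigl(R^{-2}\H^2(M)+\int_M|H|^2\,d\H^2\Bigr).$$
Take $y\in\Sigma^j\cap B_R$ and $M=\Sigma^j\cap B_R(y)$. The last integral tends to zero, so $\|\Sigma\|(\overline B_{2R})\ge R^2/C$. \qed

\section{Noncompact initial conditions}\label{noncompact}

We justify the two steps that were postponed in Section \ref{prelim}. No growth condition on $u$ is needed. Both steps use cutoffs built from $q=|x|^2+2nt$, which satisfies $\Box q=0$, as in \cite{E}.

\subsection*{Huisken's formula}
The functions $\chi_\rho=(1-q/\rho^2)_+^3$ increase to one as $\rho\to\infty$, and
$$-C\rho^{-2}\le\Box\chi_\rho\le0,\qquad|\nabla\chi_\rho|\le C\rho^{-1}.$$
Applying \eqref{huisken} to $\chi_\rho$ and letting $\rho\to\infty$ gives
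\begin{equation}\label{mono}
\int_{L_{t_1}}\Phi_{y,\tau}\a+\int_0^{t_1}\int_{L_t}|V_{y,\tau}|^2\Phi_{y,\tau}\a\,dt\le\int_{L_0}\Phi_{y,\tau}\a<\infty.
\end{equation}
On $[0,t_1]$, with $t_1<\min\{\tau,T\}$, we have $|H|\le|V_{y,\tau}|+C|x-y|$ and $|x|^2\Phi_{y,\tau}\le C\Phi_{y,\tau+1}$. So $(1+|x|^2+|H|^2)\Phi_{y,\tau}$ is integrable in space-time there. Applying \eqref{huisken} to $f\chi_\rho$ and using dominated convergence, we obtain its integrated form for every bounded $f$ with
$$|\nabla f|^2+|\Box f|\le C(1+|x|^2+|H|^2).$$
This covers the functions $1$, $f(\theta)$, and $f(G_{j,r})$ used above.

\subsection*{End of the proof of Proposition \ref{energy}}
Choose a smooth, compactly supported $\chi\ge0$ on $[0,\infty)$ which equals one on $[0,n+4]$ and satisfies $\chi''\ge-C\chi$. It suffices that $\chi$ be nonincreasing and convex near the end of its support. Then $\varphi=\chi(q)$ equals one on $B_2$ and $\Box\varphi=-\chi''|\nabla q|^2\le C\varphi$. Therefore
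\begin{align*}
\Box(u^2\varphi^2)&=-2\varphi^2|\nabla u|^2+u^2\,\Box\varphi^2-8u\varphi\langle\nabla u,\nabla\varphi\rangle\\
&\le-2\varphi^2|\nabla u|^2+Cu^2\varphi^2+|\nabla u|^2|\nabla\varphi|^2.
\end{align*}
Let $|y|\le1$ and $T/2\le\tau\le T$. On the support of $\nabla\varphi$ the kernel $\Phi_{y,\tau}$ is uniformly bounded, and $|\nabla u|\le C(1+|H|)$ by \eqref{norm}. Moreover, $1+|H|^2$ is integrable over the support of $\varphi$ up to time $T$, by \eqref{mono} with the kernel $\Phi_{0,T+1}$. So \eqref{huisken} and Gronwall's inequality give
$$\sup_{t<\tau}\int_{L_t}u^2\varphi^2\,\Phi_{y,\tau}\a+\int_0^\tau\int_{L_t}\varphi^2|\nabla u|^2\,\Phi_{y,\tau}\a\,dt\le C,$$
with $C$ independent of $(y,\tau)$.

Taking $y\in L_\tau\cap B_1$ and letting $t\to\tau$ bounds $u$ on $B_1$ for $T/2\le\tau<T$. For earlier times the bound follows from properness. Taking $(y,\tau)=(0,T)$, and using \eqref{Hbound} and \eqref{mono}, we obtain the part of \eqref{finite} inside $B_2$. Outside $B_2$ we have
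$$|H|^2\Phi_{0,T}\le2|V_{0,T}|^2\Phi_{0,T}+\frac{|x|^2}{2(T-t)^2}\Phi_{0,T}\le2|V_{0,T}|^2\Phi_{0,T}+C\Phi_{0,T+1},$$
and the right side is integrable by \eqref{mono}. \qed

\end{document}
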